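\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\tikzset{
every picture/.style={line width=0.8pt, baseline=-3pt},
dotnode/.style={fill=black,circle,minimum size=2.5pt,inner sep=1pt},
morphism/.style={circle,draw,thin,fill=white,inner sep=1pt,
                 minimum size=15pt,scale=0.8},
celledge/.style={thick,dashed,draw=blue},
boundary/.style={thick,draw=blue},
over/.style={preaction={draw,line width=2mm,white}},
central/.style={draw=green!60!black,double distance=1pt}
}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
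\newcommand{\del}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ph}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\Sihat}{\widehat{\Sigma}}
\newcommand{\Hs}{H^{string}}
\newcommand{\ZTV}{Z_{TV}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{String nets as inputs of the Turaev--Viro state sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kirillov's theorem that the Turaev--Viro space of
a surface is canonically isomorphic to its string-net space. The proof
applies to every spherical fusion category and includes surfaces with
boundary colored by the Drinfeld center.
\end{abstract}

\maketitle

\section*{Introduction}

A spherical fusion category $\A$ attaches two vector spaces to a closed
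oriented surface $\Si$. One is the space $\ZTV(\Si)$ of the topological
field theory of Turaev--Viro and Barrett--Westbury \cite{TV,BW1}. The
other is the string-net space $\Hs(\Si)$ of Levin and Wen \cite{LW},
spanned by colored graphs on $\Si$ modulo local relations. After the work
of \cite{KMR,KKR}, Kirillov proved that the two are canonically isomorphic
\cite[Theorem~5.1]{K}, and extended this to surfaces with boundary
\cite[Theorem~7.3]{K}. In this paper we give a shorter proof of both
results.

Kirillov fixes a cell decomposition $\De$ and moves the graphs. He
presents the string-net space of the surface punctured at the vertices of
$\De$ by moves across edges. A second presentation describes the effect of
filling in a puncture, and plaquette projectors split the resulting
quotient. These projectors are then compared with the state sum, and
independence of $\De$ is checked on elementary moves. For surfaces with
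boundary, the steps are repeated in a second model of the string-net
space. The theorem has since been promoted to an isomorphism of field
theories \cite{Bar} and carried over to the Crane--Yetter theory
\cite{Th}. Recent treatments of the Levin--Wen model still use punctured
surfaces and plaquette projectors \cite{BolK}; the short argument in
\cite[Theorem~2.9]{GHK} concerns a disk and a unitary category.

We keep the graph fixed and change the decomposition. The state sum of
$\Si\times I$ makes sense with any colored graph as input, and in this
form it is visibly unchanged when the input surface is subdivided. It
follows that it does not depend on the decomposition of that surface at
all. Given a local relation in a disk, we may therefore make the disk a
single 2-cell. The relation then lies on the boundary of one 3-cell, where
it holds by definition. This gives a canonical map $\Hs(\Si)\to\ZTV(\Si)$,
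and one computation shows that passing to the dual graph inverts it. We
need no punctured surfaces, no presentation of a string-net space by moves,
and no moves between decompositions other than subdivision. The same two
maps settle the case with boundary.

State sums with a graph on the boundary are not new. They appear in
\cite{KS,Tu,TVi}, and the version closest to ours is in Walker's work
\cite{W}, which starts from skein spaces and derives state sums from them.
We also borrow from \cite{K}: identity \eqref{e:natural} is a form of its
Lemma~3.6, the cutting of a graph along edges occurs in its Lemma~5.3, and
our Lemma~\ref{l:prism} is the computation of its Lemma~5.4. All of these
are proved below. What we believe to be new is the argument of
Lemma~\ref{l:local}, and the observation that it replaces the rest of the
proof.

Besides graphical calculus and elementary PL topology, we use one theorem:
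the independence of the state sum from the interior cells
(Theorem~\ref{t:invariance} and its version with tubes). It makes no
mention of string nets, and it is needed, here as in \cite{K}, to define
$\ZTV(\Si)$ in the first place.

\subsection*{Notation}
The ground field $\kk$ is algebraically closed of characteristic zero, and
$I=[0,1]$. Surfaces are compact and oriented. All manifolds, graphs and
maps are piecewise linear. Cell decompositions are the PLCW decompositions
of \cite{PLCW}, so a cell may be glued to itself along its boundary. The
sides and faces of a cell are always counted before such gluing.

\section{Spherical categories and colored graphs}\label{s:graphs}

We fix a spherical fusion category $\A$, taken to be strict pivotal. Let
$X_i$, $i\in\Irr(\A)$, be its simple objects and $d_i\neq0$ their
dimensions. The number $\DD^2=\sum_i d_i^2$ is nonzero \cite{ENO}. The
space
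\[
 \<V_1,\dots,V_n\>=\Hom_\A(\one,V_1\otimes\dots\otimes V_n)
\]
is canonically invariant under cyclic permutations of the $V_r$.

A \emph{colored graph} on a surface is a finite embedded graph with an
object of $\A$ on each oriented edge and a vector at each interior vertex.
Reversing an edge dualizes its object. The vector at a vertex lies in
$\<V_1,\dots,V_n\>$, where the $V_r$ are the outgoing colors in
counterclockwise order. The graph may meet the boundary only at uncolored
one-valent vertices, the ends of its \emph{legs}.

We use the standard graphical calculus \cite{BW2}. A colored graph $\Ga$ in
a disk $D$, with outgoing legs $V_1,\dots,V_n$, has an \emph{evaluation}
$\<\Ga\>_D\in\<V_1,\dots,V_n\>$. It is invariant under isotopy and linear
in each vertex color. It does not change if the contents of a subdisk are
replaced by one vertex colored by their evaluation. A colored graph on an
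oriented sphere evaluates to a number: one removes a small disk away from
the graph, and by sphericality its position is irrelevant.

Joining two vertices along all their edges gives a nondegenerate pairing of
$\<V_1,\dots,V_n\>$ with $\<V_n^*,\dots,V_1^*\>$. We write $\ph_\al$,
$\ph^\al$ for dual bases, and we need two identities for them. First, for
any object $W$,
\begin{equation}\label{e:identity}
 \sum_{j\in\Irr(\A)}d_j\sum_\al\ph_\al\circ\ph^\al=\id_W,
 \qquad \ph_\al\in\Hom(X_j,W),\quad \ph^\al\in\Hom(W,X_j).
\end{equation}
Indeed, if the $\ph_\al$ are the inclusions of the summands $X_j$ in a
decomposition of $W$, then the $d_j\ph^\al$ are the projections. Second,
let $u\colon X\to V$ be a morphism, and let $\ph_\al$ and $\psi_\be$ be
bases of $\<W,X\>$ and $\<W,V\>$. Then
\begin{equation}\label{e:natural}
 \sum_\be\psi_\be\otimes(\psi^\be u)=\sum_\al(u\ph_\al)\otimes\ph^\al
 \quad\in\<W,V\>\otimes\<X^*,W^*\>,
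\end{equation}
where juxtaposition means attaching $u$ to the appropriate edge. Indeed,
pairing the second factor with $\ph\in\<W,X\>$ gives $u\ph$ on both sides.

\section{String nets}\label{s:nets}

We call $\Ga$ \emph{transversal} to a finite graph $K\subset\Si$ if the two
cross at finitely many points, none a vertex of either, and are otherwise
disjoint. Transversality to a cell decomposition refers to its 1-skeleton.

\begin{definition}
Let $\Si$ be closed. A \emph{local relation} is a formal combination
$\sum c_s\Ga_s$ of colored graphs which are transversal to the boundary of
an embedded disk $D$, agree outside $D$, and satisfy
$\sum c_s\<\Ga_s\cap D\>_D=0$. The \emph{string-net space} $\Hs(\Si)$ is
the space of formal combinations of colored graphs modulo the span of all
local relations.
\end{definition}

Isotopic graphs have the same class, because an ambient isotopy can be
replaced by finitely many moves supported in disks \cite[Chapter~VI]{H}.
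In particular, the graphs transversal to a given decomposition span
$\Hs(\Si)$.

We will use general position only in the following form.
\begin{itemize}
\item[(GP)] A finite graph $K$ transversal to $\Ga$ is a subcomplex of a
triangulation transversal to $\Ga$. Its 1-skeleton can be chosen to avoid
any given finite subset of $\Ga-K$.
\end{itemize}
To obtain it, triangulate the pair $(\Si,K)$ with no vertex on
$K\cap\Ga$, and perturb the vertices and edges outside $K$.

\section{The Turaev--Viro model}\label{s:TV}

In this section we recall the state sum of \cite{BW1,BalK}, written so that
its input can be any graph. Let $\De$ be a cell decomposition of a closed
surface $\Si$. Its state space is
\[
 H(\De)=\bigoplus_l\bigotimes_C\<l(e_1),\dots,l(e_n)\>.
\]
Here $l$ runs over the colorings of the edges by simple objects, $C$ runs
over the 2-cells, and $e_1,\dots,e_n$ are the sides of $C$, taken
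counterclockwise. A pure tensor $x$ in one of the summands is a coloring
$\Ga_x$ of the dual graph of $\De$. This gives a linear map
\[
 \pi_\De\colon H(\De)\to\Hs(\Si),\qquad x\mapsto\Ga_x.
\]

A \emph{cylinder} is a cell decomposition $M$ of $\Si\times I$. Its
\emph{bottom} $\De$ and \emph{top} $\De'$ are its restrictions to
$\Si\times 0$ and $\Si\times 1$. Any two decompositions of $\Si$ occur in
this way: stack their products with an interval, and use a common
subdivision at the middle level. A cell of $M$ is \emph{free} if it does
not lie in the bottom.

Let $\Ga$ be a colored graph on $\Si\times0$ transversal to $\De$, and let
$l$ be a coloring of the free edges by simple objects. We define a vector
$Z_M(\Ga,l)\in H(\De')$ in three steps.
\begin{enumerate}
\item Mark the midpoint of each free edge $e$ and label it $l(e)$. On each
bottom edge $e$, mark the points of $\Ga\cap e$ and label them by the colors
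of $\Ga$, directed from the left of $e$ to the right. In both cases
reversing $e$ dualizes the labels.

\item Orient the boundary spheres $S_F$ of the 3-cells $F$ by a common
rule, so that bottom faces have the orientation of $\Si$. On a bottom face
of $S_F$, draw the part of $\Ga$ lying there. On a free face, draw a
central vertex joined to all the marks on the boundary of the face, with
their labels as outgoing colors. This gives a graph on $S_F$ whose central
vertices are not yet colored.

\item An interior 2-cell occurs twice as a face, with opposite
orientations. Color its two central vertices by $\ph_\al$ and $\ph^\al$.
For a top 2-cell, color its central vertex by $\ph^\al$ and keep $\ph_\al$
as output. Multiply the evaluations of all the spheres by the tensor
product of the outputs, and sum over all basis indices.
\end{enumerate}
With $v(M)$ the number of free vertices, put
\begin{equation}\label{e:statesum}
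 Z_M(\Ga)=\DD^{-2v(M)}\sum_l\Bigl(\prod_{e\text{ free}}d_{l(e)}\Bigr)
 Z_M(\Ga,l).
\end{equation}
The \emph{Turaev--Viro operator} $Z(M)\colon H(\De)\to H(\De')$ is the
special case of dual graphs: $Z(M)x=Z_M(\Ga_x)$.

\begin{remark}
In \cite{BalK,K} the weights of boundary edges and vertices are shared
equally between the two ends of a cylinder, whereas \eqref{e:statesum} puts
them at the top. The two conventions are identified by the diagonal
operators $N_\De=\DD^{-|\De^0|}\prod_e\sqrt{d_{l(e)}}$, where $\De^0$ is
the set of vertices: our $Z(M)$ is $N_{\De'}Z^{\mathrm{sym}}(M)N_\De^{-1}$.
The map $\pi_\De N_\De$ is the one used in \cite{K}, multiplied by
$\DD^{-|\De^0|}$.
\end{remark}

\begin{theorem}[\cite{TV,BW1}; {\cite[Theorem~4.4]{BalK}}]
\label{t:invariance}
The operator $Z(M)$ depends only on the bottom $\De$ and the top $\De'$ of
$M$. Writing it as $f_{\De,\De'}$, one has
$f_{\De',\De''}f_{\De,\De'}=f_{\De,\De''}$.
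\end{theorem}

Thus $A_\De=f_{\De,\De}$ is a projector, and the maps $f_{\De,\De'}$
identify the spaces $\im A_\De$ with one another. By definition,
$\ZTV(\Si)$ is this common space.

\section{From string nets to TV and back}\label{s:main}

We can now state the first of the two theorems.

\begin{theorem}\label{t:main}
For a closed oriented surface $\Si$ there is a canonical isomorphism
\[
 \tau\colon\Hs(\Si)\to\ZTV(\Si).
\]
It sends $\Ga$ to $Z_M(\Ga)$, where $M$ is any cylinder with bottom
transversal to $\Ga$. For every $\De$, its inverse on $\im A_\De$ is
$\pi_\De$.
\end{theorem}

We deduce it from three lemmas.

\begin{lemma}\label{l:state}
Let $\Ga$ be transversal to $\De$. There is a state $x\in H(\De)$ such that
$Z_M(\Ga)=Z(M)x$ for all cylinders $M$ with bottom $\De$.
\end{lemma}

\begin{lemma}\label{l:local}
The vector $Z_M(\Ga)$ depends only on $\Ga$ and the top $\De'$ of $M$. It
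defines a linear map $\tau_{\De'}\colon\Hs(\Si)\to H(\De')$.
\end{lemma}

\begin{lemma}\label{l:prism}
If $\Ga$ is transversal to $\De$, then
$\pi_\De\bigl(Z_{\De\times I}(\Ga)\bigr)=\Ga$ in $\Hs(\Si)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:state}, $\tau_{\De'}\Ga=f_{\De,\De'}x$ with $x$ independent
of $\De'$. Hence $f_{\De',\De''}\tau_{\De'}=\tau_{\De''}$. So the maps
$\tau_{\De'}$ take values in $\im A_{\De'}$ and together form one map
$\tau\colon\Hs(\Si)\to\ZTV(\Si)$, which involves no choices. For every
$\De$ we have
\[
 \tau_\De\pi_\De=A_\De,\qquad \pi_\De\tau_\De=\id,
\]
the first by the definition of $A_\De$ and the second by
Lemma~\ref{l:prism}. Since $A_\De$ is the identity on its image, the
theorem follows.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{l:state}]
We change $\Ga$ in steps which do not depend on $M$ and preserve
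$Z_M(\Ga)$. First merge the strands crossing each edge $e$ of $\De$ into
one strand colored by their tensor product $V_e$. If there are none, add a
short strand colored by $\one$. This changes neither the spaces in which
the dual bases are taken nor the evaluations of the spheres.

Next we claim that \emph{a two-valent vertex $u$ on this strand can be
moved across $e$.} Going around $e$ inside $M$, we meet a sequence of cells
\[
 C_0,\ F_1,\ C_1,\ \dots,\ F_m,\ C_m.
\]
Here $C_0$ and $C_m$ are the bottom 2-cells on the two sides of $e$, the
other $C_r$ are interior 2-cells, and the $F_r$ are 3-cells. On the sphere
$S_{F_r}$, the strand through the mark on $e$ runs from $C_{r-1}$ to $C_r$.
Suppose $u$ starts in $C_0$. Slide it along the strand in $S_{F_1}$ up to
the central vertex of $C_1$. By \eqref{e:natural} it may be transferred to
the other central vertex of $C_1$, which lies on $S_{F_2}$. Continuing in
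this way, we bring $u$ to $C_m$. The mark on $e$ now has its new label in
each of $C_1,\dots,C_{m-1}$, and no weight in \eqref{e:statesum} involves
bottom edges. This proves the claim.

Now write $\id_{V_e}=\sum_s u_sp_s$ with $p_s\colon V_e\to X_{i_s}$ and
$u_s\colon X_{i_s}\to V_e$. Insert this sum just before the strand reaches
$e$, and move $u_s$ across $e$. After doing so for all edges, we have a sum
of graphs which cross each edge once, with a simple color. Finally, replace
the contents of each 2-cell of $\De$ by their evaluation. The result is a
sum of dual graphs, that is, a state $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:local}]
Fix $\Ga$ and the top. By Lemma~\ref{l:state} and
Theorem~\ref{t:invariance}, $Z_M(\Ga)$ depends only on the bottom $\De$ of
$M$. Denote it by $z(\De)$.

Let $T$ be a triangulation which subdivides $\De$ and is transversal to
$\Ga$. Subdivide the bottom of $M$ to $T$, leaving the free cells as they
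are. This gives another cylinder, since the subdivision pulls back to the
boundary of each free cell. It has the same free cells, the same marks on
their boundaries, and the same graph on each sphere. The two sums
\eqref{e:statesum} therefore agree term by term, and $z(T)=z(\De)$.

Now let $\De_1,\De_2$ be transversal to $\Ga$. Choose $\De_3$ transversal
to $\Ga$, with 1-skeleton avoiding the finitely many points where $\Ga$
crosses $\De_1$ or $\De_2$. For $r=1,2$, the union of the 1-skeleta of
$\De_r$ and $\De_3$ is a finite graph transversal to $\Ga$. By (GP),
$\De_r$ and $\De_3$ have a common subdivision transversal to $\Ga$. Hence
$z(\De_1)=z(\De_3)=z(\De_2)$, which proves the first statement.

Let $\sum c_s\Ga_s$ be a local relation in a disk $D$. Apply (GP) to
$\del D$ and $\Ga_1$, and erase the vertices and edges interior to $D$. We
get a decomposition which has $D$ as a 2-cell and is transversal to every
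$\Ga_s$. Take a cylinder $M$ with this bottom, and let $F$ be the 3-cell
adjacent to $D$. Corresponding terms of the sums $Z_M(\Ga_s)$ differ only
in the evaluation of $S_F$. This evaluation is one and the same linear
function of $\<\Ga_s\cap D\>_D$ for all $s$. Thus
$\sum c_sZ_M(\Ga_s)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:prism}]
The free edges of $\De\times I$ are the top edges $e\times1$ and the
vertical edges $v\times I$. Call their colors $j_e$ and $k_v$. There is one
free vertex for each vertex of $\De$.

The 3-cells are the prisms $C\times I$. Since
$\sum_\al(w,\ph^\al)\ph_\al=w$ for any vector $w$, the output of a prism is
the evaluation of the graph on its bottom and side faces. Flatten these
faces onto $C$, with the side faces forming a collar of $\del C$. By a
local relation, we may draw this flattened graph in $C$ in place of the
vertex of the dual graph.

In the middle of $C$ we then see $\Ga\cap C$. Near each side $e$ there is a
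vertex, coming from the face $e\times I$, which receives the strands of
$\Ga$ heading for $e$ and sends one edge $j_e$ across $e$. Consecutive such
vertices are joined by an arc $k_v$ cutting off the corner $v$ between
them. The two vertices at the ends of the edge $j_e$ carry dual bases, and
$j_e$ is summed with weight $d_{j_e}$. So \eqref{e:identity} applies at
every edge of $\De$, as shown in Figure~\ref{f:edge}.

\begin{figure}[ht]
\[
\sum_{j,\al} d_j\quad
\begin{tikzpicture}
\draw[celledge] (0,-1.2)--(0,1.2);
\node[dotnode,label=above:$v$] at (0,1.2) {};
\node[dotnode,label=below:$w$] at (0,-1.2) {};
\draw (-1.7,0) node[left] {$V_e$} -- (1.7,0);
\draw (-1.2,1.1) node[left] {$k_v$} -- (-0.7,0)
      -- (-1.2,-1.1) node[left] {$k_w$};
\draw (1.2,1.1)--(0.7,0)--(1.2,-1.1);
\node[above] at (0.22,0) {$j$};
\node[morphism] at (-0.7,0) {$\al$};
\node[morphism] at (0.7,0) {$\al$};
\end{tikzpicture}
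\quad=\quad
\begin{tikzpicture}
\draw[celledge] (0,-1.2)--(0,1.2);
\node[dotnode,label=above:$v$] at (0,1.2) {};
\node[dotnode,label=below:$w$] at (0,-1.2) {};
\draw (-1.7,0) node[left] {$V_e$} -- (1.7,0);
\draw (-1.2,1.1) node[left] {$k_v$}
      .. controls (-0.6,0.3) and (0.6,0.3) .. (1.2,1.1);
\draw (-1.2,-1.1) node[left] {$k_w$}
      .. controls (-0.6,-0.3) and (0.6,-0.3) .. (1.2,-1.1);
\end{tikzpicture}
\]
\caption{The sum over the color of a top edge. The dashed line is an edge
$e$ of $\De$, and $V_e$ stands for the strands of $\Ga$ crossing it.}
\label{f:edge}
\end{figure}

The pieces $\Ga\cap C$ now reassemble to $\Ga$, and the corner arcs close
up to a circle $k_v$ around each vertex $v$. This circle bounds a disk
containing nothing else, so it evaluates to $d_{k_v}$. Each vertex
therefore contributes the factor $\DD^{-2}\sum_kd_k\cdot d_k=1$.
\end{proof}

\section{Extended theory: surfaces with boundary}\label{s:boundary}

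Now let $\Si$ have parametrized boundary circles, indexed by $a$. On each
circle let $p_a$ and $q_a$ be the points corresponding to $(1,0)$ and
$(-1,0)$. Choose objects $Y_a$ of the Drinfeld center $Z(\A)$. A crossing
of a strand $Y_a$ with another strand stands for a four-valent vertex
colored by the half-braiding. We first recall the two spaces to be
compared.

Let $\mathcal S$ be the span of the colored graphs on $\Si$ with exactly
one leg on each circle, ending at $q_a$ with outgoing color $Y_a$, modulo
local relations. The disk of a relation may meet $\del\Si$, provided it is
a neighborhood in $\Si$ of each $q_a$ it contains. Define
$P\colon\mathcal S\to\mathcal S$ by adding, next to each boundary circle, a
parallel circle which crosses the leg once. Its color $k$ is summed over
$\Irr(\A)$ with weight $d_k/\DD^2$. The string-net space with boundary
colors $Y_a$ is
\[
 \Hs(\Si,\{Y_a\})=\im P.
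\]
This agrees with \cite[Definition~7.1]{K}. There the space is spanned by
pairs $(\ph,\Ga)$, where $\ph$ is a string net on an outer collar with
$P\ph=\ph$, and string nets on a collar may be passed from one entry to the
other. Since $(\ph,\Ga)=(P,\ph\Ga)$, gluing $\ph$ to $\Ga$ identifies that
space with $\im P$.

The Turaev--Viro space is defined in \cite[Sections~6--8]{BalK} on the
closed surface $\Sihat$ obtained by gluing a \emph{cap} $D_a$ to each
boundary circle. Section~\ref{s:TV} is modified as follows.
\begin{itemize}
\item Each cap must be a single 2-cell, and each $p_a$ a vertex. The factor
of $H(\De)$ for a cap is $\<Y_a,l(e_1),\dots,l(e_n)\>$, with the sides
listed starting from $p_a$. Thus the dual graph has an extra edge $Y_a$,
its \emph{tail}, going from the center of the cap to $p_a$.
\item In a cylinder, each tube $D_a\times I$ must be a single 3-cell, and
we take $p_a\times I$ to be a union of edges. On the sphere of the tube,
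the bottom tail continues along $p_a\times I$ and then to the central
vertex of the top cap. It crosses the strands it meets by the
half-braiding.
\end{itemize}
Theorem~\ref{t:invariance} holds for these cylinders
\cite[Section~8]{BalK}, and $\ZTV(\Si,\{Y_a\})$ is again the common image
of the projectors $A_\De$.

Formula \eqref{e:statesum} makes sense for any graph on $\Sihat$ which has
a tail $Y_a$ reaching $p_a$ from inside each cap and is otherwise
transversal to $\De$. We regard a graph $\Ga$ representing an element of
$\mathcal S$ as such a graph, by continuing each leg from $q_a$ across the
cap to $p_a$.

\begin{theorem}\label{t:main2}
The formula $\Ga\mapsto Z_M(\Ga)$ gives a canonical isomorphism
\[
 \Hs(\Si,\{Y_a\})\simeq\ZTV(\Si,\{Y_a\}).
\]
\end{theorem}

\begin{remark}
In \cite[Theorem~7.3]{K} the Turaev--Viro side is written with $Y_a^*$, and
the tail of the dual graph is directed away from $p_a$. Reversing the
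direction in which the tail is read converts one form into the other.
\end{remark}

\begin{proof}
\emph{The map $\tau$.} The proof of Lemma~\ref{l:state} alters a graph only
near the points where it crosses bottom edges, and then evaluates it inside
each bottom cell. The strands along $p_a\times I$ are not involved, so the
proof applies unchanged. In the proof of Lemma~\ref{l:local} we apply (GP)
to $\Si$ only, always including $\del\Si$ and the vertices $p_a$ in $K$.
The caps then remain single cells, though their sides may be subdivided.
All the 1-skeleta now cross $\Ga$ at the points $q_a$. Near these points
they all coincide with $\del\Si$, so their unions are still transversal to
$\Ga$. The disk of a local relation lies in $\Si$, so it can still be made
a 2-cell. As before, we obtain a map
\[
 \tau\colon\mathcal S\to\ZTV(\Si,\{Y_a\})
\]
which involves no choices. To see that its restriction to $\im P$ is
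bijective, we may work with any one decomposition.

\emph{The map $\pi$.} Choose $\De$ in which each boundary circle is a
single edge $e_a$ with vertex $p_a$, and let the dual edge cross $e_a$ at
$q_a$. The vertex of $\Ga_x$ in a cap is then two-valent: it is a morphism
from the color of this dual edge to $Y_a$. Move all these vertices across
the edges $e_a$ into $\Si$, and call the resulting element
$\pi(x)\in\mathcal S$. By the claim in the proof of Lemma~\ref{l:state},
the move does not change the state sum. Hence
\begin{equation}\label{e:taupi}
 \tau\pi=A_\De.
\end{equation}

\emph{The other composition.} Let $\Ga$ be transversal to $\De$, and
compute $\pi(Z_{\De\times I}(\Ga))$ as in Lemma~\ref{l:prism}. The only new
cells are the tubes. A flattened tube has one side vertex and one corner
arc $k=k_{p_a}$, which is a loop at that vertex. The strand $Y_a$ leaves
the side vertex inside this loop and crosses it once on the way to $p_a$.
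The map $\pi$ moves this whole picture into $\Si$, next to $q_a$. Applying
\eqref{e:identity} to the edge dual to $e_a$ gives Figure~\ref{f:tube}.

\begin{figure}[ht]
\[
\sum_{j,\al} d_j\quad
\begin{tikzpicture}
\draw[central] (0,1.5) node[right] {$Y_a$} -- (0,0.8);
\draw[central] (0,-0.1)--(0,-1.4);
\draw[over] (0,-0.1) .. controls (-1.2,-0.1) and (-1.2,-0.9) .. (0,-0.9)
            .. controls (1.2,-0.9) and (1.2,-0.1) .. (0,-0.1);
\draw (0,0.8)--(0,-0.1);
\draw (-1.5,0.8)--(1.5,0.8);
\draw[boundary] (-1.5,-1.4)--(1.5,-1.4);
\node[below] at (0,-1.4) {$q_a$};
\node[right] at (0,0.35) {$j$};
\node[above] at (1.3,0.8) {$k$};
\node at (1.15,-0.5) {$k$};
\node[morphism] at (0,0.8) {$\al$};
\node[morphism] at (0,-0.1) {$\al$};
\end{tikzpicture}
\quad=\quad
\begin{tikzpicture}
\draw[central] (0,1.5) node[right] {$Y_a$} -- (0,-1.4);
\draw[over] (-1.5,0)--(1.5,0);
\draw[boundary] (-1.5,-1.4)--(1.5,-1.4);
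\node[below] at (0,-1.4) {$q_a$};
\node[above] at (1.3,0) {$k$};
\end{tikzpicture}
\]
\caption{The contribution of a tube. The surface $\Si$ lies above the
boundary line.}\label{f:tube}
\end{figure}

We apply \eqref{e:identity} at the other edges as before. The corner arcs
at $p_a$ in the cells of $\Si$ join the two free ends of $k$ in the figure
by a path running along the boundary circle. So we get $\Ga$ together with
a circle parallel to each boundary component, crossing the leg once and
summed with weight $d_k/\DD^2$. The circles around the other vertices
contribute $1$ each. Hence
\begin{equation}\label{e:pitau}
 \pi\tau=P.
\end{equation}

By \eqref{e:taupi} and \eqref{e:pitau}, for $x\in\im A_\De$ we have
$\tau\pi x=x$ and $P\pi x=\pi x$. So $\pi$ maps $\im A_\De$ injectively
into $\im P$, with left inverse $\tau$. It is onto $\im P$ by
\eqref{e:pitau}, since $\tau$ takes values in $\im A_\De$. Thus $\tau$
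restricts to an isomorphism $\im P\to\im A_\De$.
\end{proof}

\end{document}
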